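\documentclass[prb,aps,amsmath,amssymb,twocolumn]{revtex4-1}
\usepackage{amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Minimal non-Hermiticity for engineering a skin effect in a Hermitian lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Hermitian lattice of $N$ sites coupled to an arbitrary non-Hermitian device, and ask how strong the device must be to collect a fraction $f$ of all eigenstates on $b$ sites, with $1\ll b\ll N$. We prove that the least strength, measured in trace norm, is $[W_f/2\pi+o(1)]\ln(N/b)$. Here $W_f$ is the smallest bandwidth that contains a fraction $f$ of the levels. The lower bound follows from a gain--bandwidth inequality valid for every matrix, and it is attained by attaching short Hatano--Nelson chains. The result holds under two conditions on the lattice, which we verify for the clean chain, the extended phase of the Aubry--Andr\'e chain, and generic hypercubic lattices in every dimension along a sequence of sizes. A device of fixed size therefore cannot produce a skin effect, while of order $\ln N$ non-Hermitian sites can localize almost every state. If only loss is available, the required strength is at least of order $N/b$.
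\end{abstract}

\maketitle

\section{Introduction}

Non-Hermitian Hamiltonians describe waves in the presence of gain, loss and non-reciprocal coupling~\cite{ashida,bergholtz}. Their eigenstates need not be orthogonal, and this permits the non-Hermitian skin effect (NHSE), in which a finite fraction of all eigenstates gathers in a vanishing fraction of the sample~\cite{yao,kunst}. The standard example is the open Hatano--Nelson chain~\cite{hn}. It is non-Hermitian on every bond, so the amount of gain and loss that it uses grows with its volume.

Much recent work asks what remains when the non-Hermiticity is confined to a small region. Impurities can produce scale-free states, whose decay length is proportional to the system size~\cite{llg,molignini}. Exact solutions and general arguments show that this is the typical response of a Hermitian chain to a local non-Hermitian term~\cite{guo,li}. Modak~\cite{modak} placed a Hatano--Nelson segment between two Hermitian chains in order to control where the localized states sit. His numerical study found that, for a segment of fixed length, the localized fraction vanishes under open boundary conditions (OBC), and most states are scale-free under periodic boundary conditions (PBC). He raised the general question of the stability of the NHSE against a large Hermitian bath. Since then, the limiting spectra of locally perturbed block Toeplitz matrices have been determined rigorously~\cite{ksb}, and a perturbative mechanism for scale-free states has been proposed~\cite{wangyan}. Single impurities have also been studied in higher dimensions~\cite{impurity} and in quasiperiodic chains~\cite{saito}. These works analyze given models or fixed perturbations. To our knowledge, the least amount of non-Hermiticity that can produce a true skin effect has not been determined.

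Our goal is to find this amount, with its sharp constant, optimizing over all devices. The answer is summarized in Table~\ref{table1}. It is logarithmic in the size of the bath. Hence the failure of a fixed segment seen in Ref.~\cite{modak} extends to every fixed device, but a non-Hermitian region of vanishing relative size can still localize almost all states. The optimum is reached by Hatano--Nelson chains, and long-range couplings or extra orbitals cannot improve on it.

\begin{table}[b]
\begin{tabular}{|l||c|}
\hline
Device & Least strength $\|V\|_1$\\ \hline\hline
Gain and loss & $[W_f/2\pi+o(1)]\ln(N/b)$\\ \hline
Loss only, or gain only & of order $N/b$\\ \hline
Fixed size and couplings & no skin effect\\ \hline
\end{tabular}
\caption{Strength needed to localize a fraction $f$ of the eigenstates on $b$ sites, $1\ll b\ll N$. The lower bounds hold for every bath resolved down to $1/N$ (Sec.~II). The first is attained if the bath is also extended at one site. The second is attained in the open clean chain for each $f<1$.}
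\label{table1}
\end{table}

Section~II introduces the model and the conditions on the bath. Section~III proves the lower bound and constructs the optimal junction, and Sec.~IV concludes. The appendices contain a counting lemma, further results for the clean chain, and the examples of baths.

\section{Model}

The bath is a Hermitian single-particle Hamiltonian $H_B$ on $N$ sites, with norm bounded uniformly in $N$. Its levels are $\varepsilon_n$ and its orthonormal eigenstates are $\phi_n$. The full Hamiltonian is
\begin{equation}
H=(H_B\oplus h)+V. \label{model}
\end{equation}
Here $h$ is any Hermitian matrix on $m=o(N)$ added sites, and $V$ is any complex matrix on all $N+m$ sites. We call $(h,V)$ the device. It may depend on $N$, and we assume no locality or symmetry. The model of Ref.~\cite{modak} is the case where $H_B$ is a clean chain, $m=0$, and $V$ changes the hopping in one direction on a segment.

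The strength of the device is the trace norm $\|V\|_1$, the sum of the singular values of $V$. Write
\begin{equation}
H=H_0+i\Gamma,\quad \Gamma=\Gamma_+-\Gamma_-,\quad G_\pm=\tr\Gamma_\pm ,
\end{equation}
where $H_0$ and $\Gamma$ are Hermitian and $\Gamma_\pm\ge0$ are the positive and negative parts of $\Gamma$. Then $G_+$ is the total gain, $G_-$ is the total loss, and
\begin{equation}
G_++G_-=\|\Gamma\|_1\le\|V\|_1 . \label{GV}
\end{equation}
Asymmetric hopping contributes to both $G_+$ and $G_-$.

Let $P$ project on a set of $b$ sites, and let $0<w\le1$. A \emph{skin eigenvalue} is an eigenvalue of $H$ that has a normalized right eigenvector with $\|P\psi\|^2\ge w$. We say that $H$ \emph{localizes a fraction} $f$ if it has at least $[f-o(1)]N$ skin eigenvalues, counted with algebraic multiplicity. The number $0<f\le1$ is fixed, while $P$, $b$ and $w$ may depend on $N$.

We assume that the distribution of the bath levels converges weakly to a probability density $\rho$. With $|U|$ the Lebesgue measure of $U\subset\mathbb R$, define
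\begin{equation}
W_f=\inf\Big\{|U|:\int_U\rho\,dx\ge f\Big\}.
\end{equation}
This is the inverse function of $s\mapsto\int_0^s\rho^*$, where $\rho^*$ is the decreasing rearrangement of $\rho$. It is therefore positive and continuous for $0<f\le1$. For a clean chain with hopping $t$, the best set lies at the two band edges, and
\begin{equation}
W_f=4t\,[1-\cos(\pi f/2)].
\end{equation}

Two properties of the bath will be used. It is \emph{resolved down to} $\delta_N\to0$ if, for every sequence $\eta\to0$ with $\eta/\delta_N\to\infty$,
\begin{equation}
\sup_{|F|\le1,\ |F'|\le1/\eta}\Big|\frac1N\sum_nF(\varepsilon_n)-\int F\rho\,dx\Big|\to0 . \label{res}
\end{equation}
It is \emph{extended at a site} $0$ if, for every sequence $\omega\to\infty$, all but $o(N)$ states satisfy $N|\phi_n(0)|^2\ge1/\omega$. If levels are degenerate, this refers to a chosen eigenbasis.

Every bath with a limiting density is resolved down to some $\delta_N\to0$. In Appendix~\ref{baths} we show this, and we show that the following baths are resolved down to $1/N$ and extended at a site:
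\begin{enumerate}
\item the clean chain, with OBC or PBC;
\item the open Aubry--Andr\'e chain in its extended phase, for almost every phase of the potential;
\item the open hypercubic lattice in any dimension $d\ge2$, for almost every choice of the $d$ hoppings, along an infinite sequence of sizes.
\end{enumerate}
Below, $C$ denotes constants independent of $N$.

\section{Results}

\textit{Gain--bandwidth inequality:}
We begin with an inequality that holds for any square matrix $H$.

\begin{theorem}\label{t1}
Let $\eta>0$, and let $U$ be the set of real numbers within distance $\eta$ of a skin eigenvalue. If $|U|>0$, then
\begin{equation}
\min(G_+,G_-)\ge\frac{|U|}{4\pi}\ln\frac{w|U|}{4\pi b\eta}. \label{gb}
\end{equation}
\end{theorem}

The proof compares $H$ with a system in which all gain has been turned into loss. This comparison and the contraction $\Theta$ below come from the theory of characteristic functions of Liv\v sic, in the form used by Naboko~\cite{gk,naboko,ryzhov}. The sum rule~\eqref{sum} is of a type known for perturbation determinants~\cite{msz} and from the Bode--Fano limit~\cite{fano}. What we add is the eigenvector estimate~\eqref{point}, which turns the sum rule into a bound on localization.

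\begin{proof}
Let $K=H_0-i|\Gamma|$, where $|\Gamma|=\Gamma_++\Gamma_-$. Its eigenvalues $\kappa_n$ have $\im\kappa_n\le0$. For $z=x+iy$ with $y>0$, the resolvent $R=(z-K)^{-1}$ satisfies
\begin{equation}
i(R-R^\dagger)=2R\,(y+|\Gamma|)\,R^\dagger . \label{ward}
\end{equation}
For any $A\ge0$ with $A^2\le2|\Gamma|$, put $\Theta=1-iARA$. Equation~\eqref{ward} gives
\begin{align}
1-\Theta\Theta^\dagger&=AR\,(2y+2|\Gamma|-A^2)\,R^\dagger A\nonumber\\
&\ge2y\,ARR^\dagger A\ge0 . \label{contr}
\end{align}
All singular values of $\Theta$ are thus at most one. Moreover,
\begin{equation}
\det\Theta=\det(1-iA^2R)=\frac{\det(z-K-iA^2)}{\det(z-K)} . \label{det}
\end{equation}
Let $\nu_n$ be the eigenvalues of $K+iA^2$. For complex $a$ and $X\to\infty$,
\[
\int_{-X}^X\ln|x-a|\,dx=2X\ln X-2X+\pi|\im a|+o(1).
\]
Since $-\ln|\det\Theta|\ge0$, monotone convergence yields
\begin{align}
-\int\ln|\det\Theta|\,dx&=\pi\sum_n\big(y-\im\kappa_n-|y-\im\nu_n|\big)\nonumber\\
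&\le\pi\sum_n\im(\nu_n-\kappa_n)=\pi\tr A^2 . \label{sum}
\end{align}

Now choose $A^2=2\Gamma_+$, so that $K+iA^2=H$. Let $H\psi=E\psi$ with $\|\psi\|=1$, and put $u=A\psi$. Then $(z-K)\psi=(z-E)\psi+iAu$, and hence
\begin{equation}
\psi=(z-E)R\psi+iRAu,\qquad \Theta u=(z-E)AR\psi . \label{two}
\end{equation}
Suppose that $z$ is not an eigenvalue of $H$, so that $\Theta$ is invertible. Conjugating Eq.~\eqref{contr} by $\Theta^{-1}$ gives
\[
2y\,\|\Theta^{-1}AR\|^2\le\|\Theta^{-1}\|^2-1\le|\det\Theta|^{-2}-1 .
\]
By the second relation in Eq.~\eqref{two},
\begin{equation}
\frac{|z-E|^2}{2y}+\|u\|^2\le\frac{|z-E|^2}{2y}\,|\det\Theta|^{-2}. \label{ubound}
\end{equation}
The first relation says that $P\psi$ is the image of the vector $\big((z-E)\psi/\sqrt{2y},\,iu\big)$ under the block row $T=(\sqrt{2y}\,PR,\ PRA)$. The squared norm of that vector is the left side of Eq.~\eqref{ubound}. By Eq.~\eqref{ward}, $TT^\dagger\le iP(R-R^\dagger)P$, so that
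\[
\|T\|^2\le\lambda(z):=\tr\,[iP(R-R^\dagger)] .
\]
We conclude that
\begin{equation}
\|P\psi\|^2\le\frac{|z-E|^2}{2y}\,\lambda(z)\,|\det\Theta(z)|^{-2}. \label{point}
\end{equation}

The matrix $R-(z+i)^{-1}$ is analytic in the upper half-plane and is $O(|z|^{-2})$. Its integral over $x$ therefore vanishes, which gives $\int\lambda\,dx=2\pi b$.

Set $y=\eta$. For each $x\in U$ there is a skin eigenvalue with $|z-E|\le2\eta$. Apart from finitely many such $x$, Eq.~\eqref{point} gives $w\le2\eta\lambda|\det\Theta|^{-2}$. Take logarithms and integrate over $U$. Jensen's inequality gives $\int_U\ln\lambda\,dx\le|U|\ln(2\pi b/|U|)$, and Eq.~\eqref{sum} bounds the determinant term by $4\pi G_+$. Thus
\[
|U|\ln w\le|U|\ln\frac{4\pi b\eta}{|U|}+4\pi G_+ .
\]
This is Eq.~\eqref{gb} for $G_+$. Applying it to $-H$ gives the bound for $G_-$.
\end{proof}

In Eq.~\eqref{point}, $\lambda/2\pi$ is the local density of states of the lossy system, and $|\det\Theta|^{-2}$ bounds the amplification at energy $x$. Equation~\eqref{sum} limits the logarithm of this amplification, integrated over energy, to $4\pi G_+$.

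\textit{Thermodynamic limit:}
To use Theorem~\ref{t1}, we need to know that many eigenvalues occupy a large bandwidth. The following lemma is proved in Appendix~\ref{count}.

\begin{lemma}\label{l1}
Let the bath be resolved down to $\delta_N$. Suppose that $\eta\to0$ and $\eta/(\delta_N+\|V\|_1/N)\to\infty$. Then all but $o(N)$ eigenvalues of $H$ have $|\im E|\le\eta$. If $S$ is any collection of eigenvalues of $H$, counted with multiplicity, and $U$ is the set of real numbers within distance $\eta$ of $S$, then
\[
\frac{\#S}{N}\le\int_U\rho\,dx+o(1).
\]
\end{lemma}

\begin{theorem}\label{t2}
Let the bath be resolved down to $\delta_N$, and suppose that
\begin{equation}
\Lambda:=\frac{w}{b\,(\delta_N+\|V\|_1/N)}\to\infty .
\end{equation}
If $H$ localizes a fraction $f$, then
\begin{equation}
\min(G_+,G_-)\ge\Big[\frac{W_f}{4\pi}-o(1)\Big]\ln\Lambda . \label{lower}
\end{equation}
\end{theorem}

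\begin{proof}
Take $\eta=(\delta_N+\|V\|_1/N)\ln\Lambda=w\ln\Lambda/(b\Lambda)$, which tends to zero. Lemma~\ref{l1}, applied to the skin eigenvalues, gives $\int_U\rho\ge f-o(1)$. By the continuity of $W_f$, we have $|U|\ge W_f-o(1)$. Insert this and $w/(b\eta)=\Lambda/\ln\Lambda$ into Eq.~\eqref{gb}.
\end{proof}

This answers the stability question of Ref.~\cite{modak} for all devices of bounded strength. In any bath with a limiting density, such a device cannot give a positive fraction of the states a fixed weight on a bounded number of sites. If $\delta_N=1/N$, the same is true for any set of $o(N)$ sites. In this sense scale-free localization is the strongest effect that it can have on a finite fraction of the spectrum.

For the model of Ref.~\cite{modak} with a fixed segment, take $b=1$ and $w=\omega/N$, with $\omega\to\infty$ arbitrarily slowly. Theorem~\ref{t2} shows that all but $o(N)$ states have a junction occupation below $\omega/N$, under both OBC and PBC. The occupations of order one found there for finite rings therefore vanish as the bath grows.

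\textit{Optimal junction:}
Next we show that the constant in Eq.~\eqref{lower} is attained.

\begin{theorem}\label{t3}
Let the bath be extended at a site $0$. Let $b\to\infty$ and $b/N\to0$. There is a device, made of Hatano--Nelson chains with bounded hoppings attached at site $0$, with
\begin{equation}
G_+=G_-=\Big[\frac{W_f}{4\pi}+o(1)\Big]\ln\frac Nb
\end{equation}
and $\|V\|_1=G_++G_-+O(1)$, for which at least $[f-o(1)]N$ linearly independent eigenstates have weight $1-o(1)$ on a common set of $b$ sites.
\end{theorem}

\begin{proof}
Fix $\sigma>0$. Choose disjoint closed intervals $I_\alpha=[c_\alpha-2t_\alpha,c_\alpha+2t_\alpha]$, $\alpha=1,\dots,J$, whose total length is within $\sigma$ of $W_f$ and whose $\rho$-mass is at least $f-\sigma$. Let $\omega\to\infty$ so slowly that $\ell=b/\omega\to\infty$ and $\ln\omega=o(\ln(N/b))$. Put
\begin{equation}
g=\frac1\ell,\qquad m_0=\Big\lceil\frac\ell2\ln\frac{N\omega}{\ell}\Big\rceil . \label{param}
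\end{equation}
Then $m_0=o(N)$ and $2gm_0=[1+o(1)]\ln(N/b)$.

For each $\alpha$, add a chain with amplitudes $\chi_1,\dots,\chi_{m_0}$, on which $H$ acts as
\begin{equation}
(H\psi)_j=c_\alpha\chi_j-t_\alpha e^{g}\chi_{j-1}-t_\alpha e^{-g}\chi_{j+1}.
\end{equation}
Here $\chi_{m_0+1}=0$, and $\chi_0$ is the bath amplitude at site $0$. There is no hopping from the chains back to the bath. We shift the $c_\alpha$ by $o(1)$, if needed, so that no $\varepsilon_n$ is an eigenvalue of an isolated chain.

Each $\phi_n$ then extends to an eigenstate of $H$ with energy $\varepsilon_n$, and these eigenstates are linearly independent. Writing $\varepsilon_n=c_\alpha-2t_\alpha\cos q$, the imaginary gauge transformation~\cite{hn} gives
\begin{equation}
\chi_j=\phi_n(0)\,e^{gj}\,\frac{\sin[(m_0+1-j)q]}{\sin[(m_0+1)q]} . \label{chi}
\end{equation}

Consider a level in $I_\alpha$, so that $q$ is real in chain $\alpha$. After discarding $o(N)$ levels, we may assume that
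\[
N|\phi_n(0)|^2\ge\omega^{-1/3},\qquad 1-|\cos q|\ge\omega^{-1/3}.
\]
In terms of the distance $l=m_0+1-j$ from the far end,
\[
|\chi_j|^2=Ze^{-2l/\ell}\sin^2(lq),\qquad Z\ge|\phi_n(0)|^2N\omega/\ell .
\]
Since $\sin^2a+\sin^2(a+q)\ge1-|\cos q|$, we have for $\ell\ge2$ and any integer $b'\ge0$
\begin{align}
\sum_{1\le l\le\ell}e^{-2l/\ell}\sin^2(lq)&\ge\frac{\ell}{4e^2}(1-|\cos q|),\nonumber\\
\sum_{l>b'}e^{-2l/\ell}&\le\frac\ell2\,e^{-2b'/\ell}. \label{elem}
\end{align}
The squared norm $Q$ on the last $\ell$ sites of chain $\alpha$ therefore satisfies
\[
Q\ge\frac{Z\ell\,\omega^{-1/3}}{4e^2}\ge\frac{\omega^{1/3}}{4e^2}\to\infty .
\]

Let the $b$ sites include the last $b'=\lfloor b/J\rfloor$ sites of every chain, or the whole chain if it is shorter. Three contributions can lie outside this set. The bath contributes $1$. The rest of chain $\alpha$ contributes at most $CZ\ell e^{-2\omega/J}=o(Q)$. In any other chain, $\varepsilon_n$ lies at a fixed distance from the band, so $|\im q|\ge\kappa$ for a constant $\kappa>0$. There Eq.~\eqref{chi} gives $|\chi_j|\le e^{(g-\kappa)j}$, which contributes $O(1)$. The weight on the $b$ sites is thus $1-o(1)$ for at least $[f-\sigma-o(1)]N$ states.

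It remains to compute the strength. The Hermitian parts of the chains form $h$. The block of $\Gamma$ on chain $\alpha$ has eigenvalues $2t_\alpha\sinh g\,\cos[\pi p/(m_0+1)]$, $p=1,\dots,m_0$. Its trace norm is
\[
[1+o(1)]\,\frac{4t_\alpha}{\pi}\,gm_0=[1+o(1)]\,\frac{|I_\alpha|}{2\pi}\ln\frac Nb .
\]
The contact bonds have trace norm at most $e^g\sum_\alpha t_\alpha=O(1)$. Since $\tr\Gamma=0$, we have $G_+=G_-=\|\Gamma\|_1/2$. Summing over $\alpha$, and letting $\sigma\to0$ sufficiently slowly with $N$, completes the proof.
\end{proof}

The two theorems together give our main result.

\begin{corollary}\label{c1}
Let the bath be resolved down to $1/N$ and extended at a site. Fix $0<w<1$, and let $b\to\infty$ with $b/N\to0$. The least strength of a device that localizes a fraction $f$ on $b$ sites is
\begin{equation}
\|V\|_1=\Big[\frac{W_f}{2\pi}+o(1)\Big]\ln\frac Nb . \label{main}
\end{equation}
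In every optimal device, gain and loss each account for half of this amount.
\end{corollary}

\begin{proof}
Theorem~\ref{t3} gives the upper bound. For the lower bound it is enough to consider sizes with $\|V\|_1\le\ln^2(N/b)$. Along these, $\ln\Lambda=[1+o(1)]\ln(N/b)$. Both statements now follow from Eqs.~\eqref{GV} and~\eqref{lower}.
\end{proof}

\textit{Junctions in a clean chain:}
For a clean chain and $f=1$, no one-way contact is needed. Take an open chain of $N+m_0$ sites, and give its last $m_0$ bonds the hoppings $te^{\pm g}$, with the parameters of Eq.~\eqref{param}. The spectrum is real. The eigenstates are $e^{g(j-N)_+}\sin(qj)$, where $x_+=\max(x,0)$ and $q=\pi n/(N+m_0+1)$. The Hermitian part carries squared norm at most $N$. By Eq.~\eqref{elem}, the last $\ell$ sites carry at least $N\omega(1-|\cos q|)/(4e^2)$. As in the proof above, all but $o(N)$ states are localized on the last $b$ sites. The strength is $[2t/\pi+o(1)]\ln(N/b)$, which equals Eq.~\eqref{main} with $W_1=4t$. This plain junction is therefore asymptotically optimal among all devices.

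The states can also be placed at an interior site $j_0$, with Hermitian chains on both sides as in Ref.~\cite{modak}. We use a short version of the funnel of Ref.~\cite{funnel}. Fix $g>0$, and let $H=DH_BD^{-1}$, where $D$ is diagonal with entries $e^{g(k-|j-j_0|)_+}$. Only $2k$ bonds are non-Hermitian, and the eigenstates are $D\phi_n$ under either boundary condition. A standing or plane wave of wave number $q$ satisfies $|\phi_n(j)|^2\le2/N$ and
\[
|\phi_n(j_0)|^2+|\phi_n(j_0+1)|^2\ge(1-|\cos q|)/N .
\]
The weight of $D\phi_n$ farther than $r$ from $j_0$ is therefore at most
\begin{equation}
C\,\frac{e^{-2gr}+Ne^{-2gk}}{1-|\cos q|}.
\end{equation}
Almost all states are localized once $k\ge(1+\sigma)\ln N/(2g)$ for some $\sigma>0$. Conversely, a $V$ of bounded operator norm that acts on $n$ sites has $\|V\|_1=O(n)$. For $b=N^{o(1)}$, of order $\ln N$ non-Hermitian sites are thus both necessary and sufficient.

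\textit{Devices without gain:}
If $G_+=0$ or $G_-=0$, Theorem~\ref{t2} forces $\Lambda$ to stay bounded. For $\delta_N=1/N$, fixed $w$ and $b=o(N)$, this means
\begin{equation}
\|V\|_1\ge c\,N/b \label{passive}
\end{equation}
for some $c>0$ and all large $N$. Between this case and Corollary~\ref{c1}, Eq.~\eqref{lower} allows gain to be saved at the price of exponentially more loss. Appendix~\ref{chain} shows that, in the open clean chain, both Eq.~\eqref{passive} and this trade-off are attained. It also shows that, for small devices, the logarithmic bound persists when localization is measured by the participation ratio, so that each state may choose its own center.

\section{Conclusions}

We have determined how much non-Hermiticity is needed to create a skin effect in a Hermitian lattice. For baths resolved down to the level spacing and extended at a site, the least strength is $(W_f/2\pi)\ln(N/b)$ to leading order. It depends on the bath only through its density of states, and Hatano--Nelson chains attain it. The scale-free states found for fixed junctions and impurities~\cite{modak,guo,li} lie below this threshold. A junction whose length grows logarithmically with the bath can exceed it, under both OBC and PBC.

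The sharp constant is proved only for the class of baths just described. For other baths with a density of states, Theorem~\ref{t2} gives a lower bound in terms of $\delta_N$, which we have not shown to be optimal. Theorem~\ref{t2} does not cover flat bands or singular densities of states. All our results concern single-particle eigenstates. It would be interesting to find the corresponding threshold for an interacting bath, where even a local term has a trace norm exponential in the volume.

\appendix

\section{Counting the eigenvalues}\label{count}

We prove Lemma~\ref{l1}. In an orthonormal basis in which $H$ is triangular, the numbers $\im E_n$ are the diagonal entries of $\Gamma$. Hence $\sum_n|\im E_n|\le\|\Gamma\|_1\le\|V\|_1$. At most $\|V\|_1/\eta=o(N)$ eigenvalues can then have $|\im E|>\eta$. Remove these from $S$, and call the remainder $S'$.

Take the indicator function of the $\eta/2$-neighborhood of $S'$ in $\mathbb C$. Convolve it with a fixed smooth probability density, rescaled to have support in the disk of radius $\eta/2$. The result $F$ satisfies $0\le F\le1$, equals one on $S'$, and obeys
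\[
|\nabla F|\le C/\eta,\qquad|\nabla^2F|\le C/\eta^2 .
\]
It vanishes on $\mathbb R\setminus U$ and for $|\im z|>2\eta$.

Let $e_n$ be the eigenvalues of $H_0$, and put
\[
v(z)=\ln|\det(z-H)|-\ln|\det(z-H_0)| .
\]
For $y>0$, Eq.~\eqref{det} shows that $v$ is the difference between $\ln|\det\Theta|$ for $A^2=2\Gamma_+$ and for $A^2=|\Gamma|$. Both functions are nonpositive, so Eq.~\eqref{sum} gives $\int|v(x+iy)|\,dx\le3\pi\|V\|_1$. Replacing $H$ by $-H$ gives the same bound for $y<0$. Since $\nabla^2\ln|z-a|=2\pi\delta_a$,
\begin{align*}
\Big|\sum_nF(E_n)-\sum_nF(e_n)\Big|&=\frac1{2\pi}\Big|\int v\,\nabla^2F\,dx\,dy\Big|\\
&\le C\|V\|_1/\eta=o(N).
\end{align*}

By Lidskii's theorem~\cite{bhatia}, the $\ell^1$ distance between the ordered spectra of two Hermitian matrices is at most the trace norm of their difference. Replacing $H_0$ by $H_B\oplus h$ therefore changes $\sum_nF(e_n)$ by at most $C\|V\|_1/\eta=o(N)$. The levels of $h$ contribute at most $m=o(N)$. Finally, Eq.~\eqref{res} applies to a fixed multiple of $F$, and we obtain
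\[
\#S'\le\sum_nF(E_n)\le N\int_U\rho\,dx+o(N).
\]
This proves the lemma.

\section{Further results for the clean chain}\label{chain}

\textit{Trading gain for loss:}
Let $b\to\infty$ and $b/N\to0$. On an open chain of $N$ sites, take
\[
(H\psi)_j=-(t+\gamma)\psi_{j-1}-(t-\gamma)\psi_{j+1}-2i\gamma\psi_j ,
\]
with $0<\gamma<t$. Here $\Gamma\le0$ and $\|V\|_1=2\gamma N$. The eigenvalues are $-2\sqrt{t^2-\gamma^2}\cos q-2i\gamma$, with $q=\pi n/(N+1)$. The eigenstates are $r^j\sin(qj)$, with $r^2=(t+\gamma)/(t-\gamma)$.

First let $\gamma=s/b$ with $s$ fixed. Apply Eq.~\eqref{elem} with $\ell=1/\ln r$, so that $b/\ell\to s/t$. The weight outside the last $b$ sites is at most $2e^2e^{-2b/\ell}/(1-|\cos q|)$. For any $f,w<1$, a sufficiently large $s$ therefore localizes a fraction $f$, with no gain and with $\|V\|_1=2sN/b$. This matches Eq.~\eqref{passive}. Reversing the sign of the on-site term gives a device with no loss.

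Now let $1/N\ll\gamma\ll1/b$. A normalized eigenstate has weight at least
\[
(1-r^{-2})\sin^2q=\frac{2\gamma}{t+\gamma}\sin^2q
\]
on site $N$. Attach the chains of Theorem~\ref{t3} at this site, and give their sites the same term $-2i\gamma$. This common shift does not affect the eigenstates. The proof of Theorem~\ref{t3} then applies with $1/\gamma$ in place of $N$ in the choice of $\omega$, in Eq.~\eqref{param}, and in the bounds involving $|\phi_n(0)|^2$. Adding a negative semidefinite matrix to $\Gamma$ cannot increase $G_+$. Hence a fraction $f$ is localized with
\[
G_+\le\Big[\frac{W_f}{4\pi}+o(1)\Big]\ln\frac1{\gamma b},
\]
while $G_-=G_++2\gamma(N+m)$. Since
\[
2\gamma N\le\|V\|_1\le C\Big(\gamma N+\ln\frac1{\gamma b}\Big),
\]
we have $\ln\Lambda=[1+o(1)]\ln[1/(\gamma b)]$ for fixed $w<1$. Equation~\eqref{lower} is thus attained throughout this range of $\gamma$.

\textit{Participation ratio:}
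For a normalized state, let $\mathrm{PR}=1/\sum_j|\psi_j|^4$. Let the bath be a clean chain with OBC or PBC. Let $P$ project on the added sites and on all sites where $V$ has a nonzero row or column. Suppose that their number $b$ and the strength $\|V\|_1$ are both at most $N^{o(1)}$. We claim that if a fraction $f$ of the states has $\mathrm{PR}\le N^{a+o(1)}$, with $0\le a<1$, then
\begin{equation}
\min(G_+,G_-)\ge\Big[(1-a)\frac{W_f}{4\pi}-o(1)\Big]\ln N . \label{pr}
\end{equation}

Put $\eta=(1+\|V\|_1)\ln N/N$ and fix $\sigma>0$. By Lemma~\ref{l1}, restricting to $|\im E|\le\eta$ and $|\re E|\le2t-\sigma$ removes a fraction of the states that tends to zero with $\sigma$. For a remaining state, let $z=\re E+i\eta$ and $R_B=(z-H_B)^{-1}$. The explicit levels and eigenstates of the chain give
\[
|(R_B)_{jj'}|\le\frac2N\sum_n\frac1{|z-\varepsilon_n|}\le C\ln N ,
\]
where $C$ depends on $\sigma$. Each row of $R_B$ has squared norm $|\im(R_B)_{jj}|/\eta\le C\ln N/\eta$. The bath component of $\psi$ satisfies
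\[
\psi_B=R_B\big[(z-E)\psi_B+(V\psi)_B\big].
\]
At every bath site, therefore,
\[
|\psi_j|\le2\sqrt{C\eta\ln N}+C\sqrt b\,\|V\|_1\,\|P\psi\|\ln N .
\]
The first term is $N^{-1/2+o(1)}$, whereas $\max_j|\psi_j|^2\ge1/\mathrm{PR}$. Whether the maximum lies in the bath or on an added site, it follows that $\|P\psi\|^2\ge N^{-a-o(1)}$. Theorem~\ref{t2} now applies with $\Lambda=N^{1-a-o(1)}$. Letting $\sigma\to0$ proves Eq.~\eqref{pr}. For $a=0$ it is attained by Theorem~\ref{t3}, with the states localized on $N^{o(1)}$ sites.

\section{Examples of Hermitian baths}\label{baths}

\textit{General baths:}
Let $\delta_N$ be the left side of Eq.~\eqref{res} at $\eta=1$. Weak convergence implies $\delta_N\to0$. For $\eta\le1$ the left side is at most $\delta_N/\eta$, so the bath is resolved down to $\delta_N$.

To obtain $\delta_N=1/N$ we use the following criterion. Let $\rho_{N,s}$ be the normalized level distribution convolved with a box or a Gaussian of width $s/N$. The left side of Eq.~\eqref{res} is at most $s/(N\eta)+\int|\rho_{N,s}-\rho|$. It is therefore enough that
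\begin{equation}
\limsup_{N\to\infty}\int|\rho_{N,s}-\rho|\,dx\to0 \label{crit}
\end{equation}
along a sequence $s\to\infty$. Both densities have unit mass, so this integral equals $2\int(\rho-\rho_{N,s})_+$.

\textit{Clean chain:}
The number of levels below $x$ differs from $N\int_{-\infty}^x\rho$ by $O(1)$, uniformly in $x$. Integration by parts bounds the left side of Eq.~\eqref{res} by $C/(N\eta)$. The weight of a state on the first site is $2\sin^2q/(N+1)$ under OBC, and $1/N$ for plane waves under PBC. The chain is thus extended at that site.

\textit{Aubry--Andr\'e chain:}
Take OBC, hopping $t$, and the potential $v_0\cos(2\pi\beta j+\theta)$, with $\beta$ irrational and $|v_0|<2t$. We use two published results. First, the density of states is absolutely continuous, and the spectrum is purely absolutely continuous for almost every $\theta$~\cite{ad}. Hence $\rho$ exists and is carried by the essential support $\Sigma_{\rm ac}$ of the absolutely continuous spectrum.

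Second, let $\mathcal K_N(x)=\sum_{j=0}^Np_j(x)^2$, where $p_j$ are the orthonormal polynomials of the half-infinite chain. Theorem~5 and Corollary~1.5 of Ref.~\cite{als} give the following for almost every $\theta$ and almost every $x\in\Sigma_{\rm ac}$. Any fixed number of consecutive level spacings around $x$, multiplied by $N$, tend to $1/\rho(x)$. Also, $\mathcal K_N(x+a/N)/N$ has a finite limit, uniformly for bounded real $a$.

Put $\rho_{N,s}(x)=\#\{n:|\varepsilon_n-x|\le s/(2N)\}/s$. The statement on spacings gives
\begin{equation}
\liminf_{N\to\infty}\rho_{N,s}(x)\ge\rho(x)-2/s \label{clock}
\end{equation}
for almost every $x$. Since $(\rho-\rho_{N,s})_+\le\rho$, the left side of Eq.~\eqref{crit} is at most $C/s$. Next, $|\phi_n(1)|^2=1/\mathcal K_N(\varepsilon_n)$. For any $\omega\to\infty$, Eq.~\eqref{clock} therefore remains true if we count only levels with $N|\phi_n(1)|^2\ge1/\omega$. By Fatou's lemma, these levels form an asymptotic fraction of at least $1-C/s$ for every $s$. The chain is thus extended at its first site.

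\textit{Hypercubic lattices:}
Take an open box with $N=L^d$ sites, $d\ge2$, and hoppings $t_1,\dots,t_d>0$. The levels are $-2\sum_it_i\cos q_{n_i}$, where $q_n=\pi n/(L+1)$. The weight at a corner is $\prod_i[2\sin^2q_{n_i}/(L+1)]$, so the bath is extended there. A Riemann-sum estimate gives $\delta_N=O(1/L)$ for all hoppings and sizes. For $b=N^{o(1)}$, Theorems~\ref{t2} and~\ref{t3} then already agree within a factor $d$.

For the sharp constant, we average over the hoppings in a compact cube of positive values, and denote this average by $\langle\cdot\rangle$. The Fourier transform of the level distribution is
\[
\mu_N(\tau)=\prod_{i=1}^d\Phi(t_i\tau),\qquad\Phi(u)=\frac1L\sum_{n=1}^Le^{2iu\cos q_n}.
\]
Bounding the uniform weight of $t_i$ by a multiple of $e^{-t_i^2/4}$ gives
\[
\langle|\Phi(t_i\tau)|^2\rangle\le\frac C{L^2}\sum_{n,n'}e^{-4\tau^2(\cos q_n-\cos q_{n'})^2}.
\]
Concavity of the sine on $[0,\pi]$ implies
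\[
|\cos q_n-\cos q_{n'}|\ge\frac{|n-n'|}{L+1}\sin q_n .
\]
The sum over $n'$ is thus at most $1+CL\min\{1,(|\tau|\sin q_n)^{-1}\}$, and hence at most $1+CL(|\tau|\sin q_n)^{-2/3}$. Summing over $n$ gives $\langle|\Phi|^2\rangle\le C(1/L+|\tau|^{-2/3})$. The $d$ factors are independent, so for $|\tau|\ge1$
\begin{equation}
\langle|\mu_N(\tau)|^2\rangle\le C\big(1/N+|\tau|^{-4/3}\big).
\end{equation}

For $s=4^j$, $j\ge1$, define
\[
X_j=\int_{|\tau|>s^3}|\mu_N(\tau)|^2e^{-\tau^2s^2/N^2}d\tau .
\]
Then $\langle X_j\rangle\le C4^{-j}$, so the mean of $\sum_j2^jX_j$ is bounded uniformly in $L$. By Fatou's lemma, for almost every choice of hoppings there are a constant $M$ and an infinite sequence of sizes along which $X_j\le M2^{-j}$ for all $j$.

On bounded intervals, $\mu_N(\tau)$ converges uniformly to $\hat\rho(\tau)=\prod_iJ_0(2t_i\tau)$, where $J_0$ is the Bessel function. This limit is square integrable for $d\ge2$. With Gaussian smoothing of standard deviation $s/N$, Plancherel's theorem gives, along the chosen sizes,
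\[
\limsup_N\,\pi\int|\rho_{N,s}-\rho|^2dx\le M2^{-j}+\int_{|\tau|>s^3}|\hat\rho|^2d\tau .
\]
The right side vanishes as $j\to\infty$. Since $\rho$ has bounded support, the Cauchy--Schwarz inequality applied to $2\int(\rho-\rho_{N,s})_+$ yields Eq.~\eqref{crit}.

\end{document}
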